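\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[On free conic-line arrangements]
{A short classification of free conic-line arrangements with nodes, tacnodes, and ordinary triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 14H50, 32S22}
\keywords{conic-line arrangements, nodes, tacnodes, triple points, freeness}

\begin{abstract}
We give a short elementary proof of the Dimca--Pokora classification of free conic-line arrangements with nodes, tacnodes, and ordinary triple points, and we add one quintic missing from their list. There are exactly seven such arrangements up to projective equivalence, and a single linear inequality characterizes them.
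\end{abstract}

\maketitle

\section{Introduction}
This paper is about arrangements of $d\geq 1$ lines and $k\geq 1$ smooth conics in $\PP^2_{\C}$ whose singular points are $n_2$ nodes, $t$ tacnodes, and $n_3$ ordinary triple points. The interest in their freeness comes from Terao's question of whether freeness is a combinatorial property. For general conic-line arrangements the answer is negative, by the work of Schenck and Toh\v{a}neanu \cite{ST}. For the class above, Dimca and Pokora gave a classification of the free arrangements \cite[Theorem 5.7]{DP} and deduced the \textbf{Numerical Terao's Conjecture}, which says that freeness depends only on the degree and on $(n_2,t,n_3)$; see also the survey \cite{CP}. More recently, Pokora \cite{P} proved the analogous statement for conic-line arrangements of even degree with ADE singularities, and disproved it when ordinary quadruple points are allowed.

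The list in \cite{DP} has five members, and an addendum to the arXiv version supplies a sixth. It needs one further correction.

\begin{ex}
\label{ex:intro}
The arrangement
$$xy\cdot(x-y)\cdot(z^2+xy)=0$$
consists of three concurrent lines and a conic tangent to two of them. It has $(n_2,t,n_3)=(2,2,1)$, a triple that does not occur in the list of \cite{DP}. Nevertheless it is free with exponents $(2,2)$. We check this in Example \ref{ex:q}, and it also follows from the addition theorem of \cite{ST}.
\end{ex}

Our main result, Theorem \ref{thm:main}, is the classification with this case included. The proof in \cite{DP} first bounds the degree by $9$, using the Dimca--Sernesi theorem on Jacobian relations \cite{DS}. It then examines each $d\leq 7$ separately, with the help of earlier classifications of line and conic arrangements, and it verifies freeness by computer. Our proof needs none of these steps. We fix one conic and count the nodes and triple points on \textbf{three of its secants}. These already use up all the nodes and triple points that freeness allows, and this treats all $d$ at once. The other conics are then forced.

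Two ingredients are due to Dimca and Pokora, namely the inequality in Proposition \ref{prop:ineq} and Lemma \ref{lem:bit}; see \cite[(5.2) and Lemma 5.1]{DP}. We reprove each in a few lines. Apart from textbook facts, the only result we quote is Saito's determinant criterion. Since the classification uses freeness only through the inequality, the Numerical Terao's Conjecture follows immediately, see Corollary \ref{cor:NTC}.

\section{A combinatorial constraint on free arrangements}
From now on, an \emph{arrangement} $\CL\subset\PP^2_{\C}$ is a union of $d\geq1$ lines and $k\geq1$ smooth conics whose only singularities are $n_2$ nodes $(A_1)$, $t$ tacnodes $(A_3)$, and $n_3$ ordinary triple points $(D_4)$. Its degree is $m=d+2k$, and its total Tjurina number is $\tau=n_2+3t+4n_3$.

We call the nodes and the triple points the \textbf{ordinary points} of $\CL$. At an ordinary point, two or three components meet pairwise transversally. At a tacnode, two components meet with multiplicity $2$, and \emph{no third component passes through it}. In particular, an ordinary point of a subarrangement is an ordinary point of $\CL$.

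B\'ezout's theorem, summed over all ordered pairs of distinct components, gives
\begin{equation}
\label{eq:bezout}
2(n_2+2t+3n_3)=m^2-d-4k=(m-1)^2+d-1.
\end{equation}

Let $f\in S=\C[x,y,z]$ be a reduced equation of $\CL$, and let $J_f=(f_x,f_y,f_z)$.

\begin{definition}
The arrangement $\CL$ is \emph{free} with \emph{exponents} $(d_1,d_2)$ if the graded module $\{(a,b,c)\in S^3: af_x+bf_y+cf_z=0\}$ is isomorphic to $S(-d_1)\oplus S(-d_2)$.
\end{definition}

By the Auslander--Buchsbaum formula, freeness amounts to $J_f$ being saturated, which is the definition used in \cite{DP}.

\begin{prop}[Dimca--Pokora]
\label{prop:ineq}
A free arrangement satisfies
\begin{equation}
\label{eq:main}
n_2+n_3\leq \frac{3}{2}(d-1).
\end{equation}
\end{prop}
\begin{proof}
Put $n=m-1$. The Hilbert series of $S/J_f$ is $R(T)/(1-T)^3$, where
$$R(T)=1-3T^n+T^{n+d_1}+T^{n+d_2}.$$
Its coefficients are eventually equal to $\tau$, so $R'(1)=0$ and $R''(1)=2\tau$. This gives $d_1+d_2=n$ and $2\tau=n^2+d_1^2+d_2^2\geq \frac32 n^2$. By \eqref{eq:bezout},
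\[
n_2+n_3=3(n_2+2t+3n_3)-2\tau\leq \frac32(n^2+d-1)-\frac32n^2=\frac32(d-1).\qedhere
\]
\end{proof}

\section{Seven free conic-line arrangements}
A derivation $\theta$ of $S$ is \emph{logarithmic} for $f$ if every irreducible factor $\varphi$ of $f$ divides $\theta(\varphi)$. We write $W(\theta_1,\theta_2)$ for the determinant whose rows are the coefficients of $x\partial_x+y\partial_y+z\partial_z$, $\theta_1$, and $\theta_2$. We use the following criterion \cite{Saito}; see \cite[Section 1.4]{ST} for the graded version.

\begin{thm}[Saito]
Let $f\in S$ be reduced and homogeneous. Let $\theta_1,\theta_2$ be logarithmic derivations for $f$ whose coefficients are forms of degrees $d_1,d_2$. If $W(\theta_1,\theta_2)$ is a non-zero constant multiple of $f$, then the curve $f=0$ is free with exponents $(d_1,d_2)$.
\end{thm}

We call such a pair $(\theta_1,\theta_2)$ a \emph{Saito pair}.

\begin{ex}
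\label{ex:q}
Put $q=z^2+xy$ and consider
$$\CL_1: xq=0,\qquad \CL_2: xyq=0,\qquad \CL_{3c}: xy(x-y)q=0.$$
The derivations $\delta=x\partial_x-y\partial_y$ and $\varepsilon=x\partial_z-2z\partial_y$ kill $q$. We have $W(\delta,\varepsilon)=-2xq$ and $W(\delta,\partial_z)=-2xy$. Hence
$$(\delta,\varepsilon),\qquad (\delta,y\varepsilon),\qquad (\alpha_1,\alpha_2):=\big((x-y)\delta,\ q\partial_z\big)$$
are Saito pairs for these three arrangements.
\end{ex}

\begin{ex}
\label{ex:triangle}
Put $e=x+y+z$, $h=xy+yz+zx$, and
$$g=e^2-4h=(x+y-z)^2-4xy=(y+z-x)^2-4yz.$$
The conic $g=0$ is inscribed in the coordinate triangle, and $h=0$ is circumscribed about it. Consider
$$\CL_{3a}: xyz\cdot g=0,\qquad \CL_{3b}: xyz\cdot h=0.$$
The derivations
$$\beta_1=z\big(x\partial_x-y\partial_y+(x-y)\partial_z\big),\qquad
\beta_2=x\big((y-z)\partial_x+y\partial_y-z\partial_z\big)$$
kill $g$ and have $W=-xyzg$, so they form a Saito pair for $\CL_{3a}$. The derivations $x^2\partial_x-y^2\partial_y$ and $y^2\partial_y-z^2\partial_z$ send $h$ to $(x-y)h$ and $(y-z)h$ and have $W=xyzh$, so they form a Saito pair for $\CL_{3b}$.
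\end{ex}

\begin{ex}
\label{ex:4a}
The conics $g=0$ and $h=0$ are tangent at the two points $e=h=0$, which lie off the triangle. Hence
$$\CL_{4a}: xyz\cdot g\cdot h=0$$
has five tacnodes, three triple points, and no nodes. Since $\beta_1(h)=z(x-y)e$ and $\beta_2(h)=x(y-z)e$, the derivations
$$(2x+y)\beta_1+(x-y)\beta_2,\qquad (z-y)\beta_1+(y+2z)\beta_2$$
send $h$ to $(x-y)eh$ and $(y-z)eh$. They have $W=3h\,W(\beta_1,\beta_2)$, so they form a Saito pair.
\end{ex}

\begin{ex}
\label{ex:4b}
Put $w=z+x-y$ and $q'=w^2+xy$. The arrangement
$$\CL_{4b}: xy(x-y)\cdot q\cdot q'=0$$
is the one from the addendum to \cite{DP}. Its two conics touch the lines $x=0$ and $y=0$ at four distinct points. Since $q'-q=(x-y)(z+w)$, they cross at the points $(1:1:\pm i)$ of the third line and touch each other at $(1:-1:-1)$. So again there are five tacnodes, three triple points, and no nodes. Modulo $q'$ we have
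$$\alpha_1(q')\equiv 2w(x-y)(x+y),\qquad \alpha_2(q')\equiv-2w(x-y)(z+w).$$
As $(x+y)^2-(z+w)(z-3w)=4q'$, the derivations
$$(z+w)\alpha_1+(x+y)\alpha_2,\qquad (x+y)\alpha_1+(z-3w)\alpha_2$$
are logarithmic for $q'$ and have $W=-4q'\,W(\alpha_1,\alpha_2)$. They form a Saito pair.
\end{ex}

\section{Classification of the free arrangements}
We now show that these seven are the only arrangements satisfying \eqref{eq:main}. We begin with a classical fact, which is a form of the self-polarity of the diagonal triangle. Four points, no three of them collinear, have three \emph{diagonal points}: split them into two pairs and intersect the two joining lines. Dually, four lines, no three of them concurrent, have three \emph{diagonals}.

\begin{lem}
\label{lem:diag}
Let $Q$ be a smooth conic.
\begin{enumerate}
\item Given four points of $Q$, a line through two of their diagonal points is not tangent to $Q$.
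\item Given four tangents to $Q$, no two of their diagonals meet on $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the four points to be $(\pm1:\pm1:1)$. Their diagonal points are the coordinate points, and $Q$ has an equation $ax^2+by^2+cz^2=0$ with $abc\neq0$. Such a conic meets each coordinate line in two distinct points. This proves (1), and (2) is the dual statement.
\end{proof}

The next result is the main step.

\begin{prop}
\label{prop:one}
An arrangement with $k=1$ satisfying \eqref{eq:main} is projectively equivalent to $\CL_1$, $\CL_2$, $\CL_{3a}$, $\CL_{3b}$, or $\CL_{3c}$. In particular, $d\leq 3$, and there are exactly $\lfloor \frac32(d-1)\rfloor$ ordinary points.
\end{prop}
\begin{proof}
Let $Q$ be the conic. Suppose that $u$ of the lines are tangents and $s$ are secants of $Q$, so that $d=u+s$. No three tangents are concurrent. A tangent meets the other lines only off $Q$, because its point of contact is a tacnode.

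\medskip
{\bf Case $s\leq 2$.} For $s=0,1,2$, the conic contains at least $0,2,3$ ordinary points, respectively, hence at least $\frac32s$. The tangents meet one another in $\binom u2$ points off $Q$. By \eqref{eq:main}, the number of other ordinary points off $Q$ is at most
$$\frac32(u+s-1)-\frac32s-\binom u2=\frac{(u-1)(3-u)}{2}<1.$$
Therefore $1\leq u\leq 3$, and every ordinary point off $Q$ lies on two tangents. If there is a secant, it meets the tangents in pairs. Then $u=2$ and every secant passes through the common point of the two tangents, which forces $s=1$. Thus the lines are one, two, or three tangents, or they are two tangents and a secant concurrent with them.

\medskip
{\bf Case $s\geq 3$.} A secant meets the other components transversally, with total intersection number $d+1$. It therefore contains at least $\frac12(d+1)$ ordinary points, with equality only if all of them are triple points. So the union of three secants contains at least
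$$\frac32(d+1)-3=\frac32(d-1)$$
ordinary points, and at least one more if the secants are concurrent. Hence equality holds in \eqref{eq:main}, and we obtain the following.
\begin{quote}
\emph{There are no nodes, and any three secants form a triangle whose sides contain all the ordinary points.}
\end{quote}
An ordinary point thus lies on at most two secants and misses at most two, so $s\leq4$. Each ordinary point on $Q$ is a triple point, so it lies on exactly two secants. It follows that $Q$ contains exactly $s$ ordinary points.

Suppose that $s=4$. Then the ordinary points are the six pairwise intersections of the secants, and equality in \eqref{eq:main} gives $d=5$. Four of the six points lie on $Q$, and the other two are diagonal points of these four. These two are not nodes, so the unique tangent passes through both. This contradicts Lemma \ref{lem:diag}(1).

So $s=3$, and $Q$ passes through the vertices of the triangle of secants. Suppose that $u>0$. Any tangent meets the triangle in three distinct points. These are all of its ordinary points, and each of them, being a triple point, lies on exactly one further tangent. Hence $u=4$, and each secant meets the four tangents in pairs. The secants are then the diagonals of the four tangents, which contradicts Lemma \ref{lem:diag}(2). Thus the lines form a triangle with vertices on $Q$.

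\medskip
It remains to choose coordinates. A smooth conic tangent to $x=0$ and $y=0$ has an equation $v^2+xy=0$, where $v=0$ is the chord of contact. Taking $z=v$ gives $\CL_1$, $\CL_2$, and $\CL_{3c}$; in the last case we first scale $x,y$ so that the secant is $x=y$. A smooth conic through the coordinate points has an equation $ayz+bzx+cxy=0$ with $abc\neq0$, so it is unique up to rescaling the coordinates. By duality, so is a conic inscribed in the coordinate triangle. This gives $\CL_{3b}$ and $\CL_{3a}$.
\end{proof}

To pass to several conics we need one observation. Two smooth conics are \emph{bitangent} if they are tangent at two distinct points.

\begin{lem}[Dimca--Pokora]
\label{lem:bit}
If two conics of an arrangement are bitangent, then no line of the arrangement touches both.
\end{lem}
\begin{proof}
Duality preserves tangency, so the dual conics are bitangent as well. By B\'ezout's theorem they have no third common point. Hence the only common tangents of the two conics are the tangents at their two tacnodes, and these lines cannot belong to the arrangement.
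\end{proof}

\begin{prop}
\label{prop:many}
An arrangement $\CL$ with $k\geq2$ satisfying \eqref{eq:main} is projectively equivalent to $\CL_{4a}$ or $\CL_{4b}$.
\end{prop}
\begin{proof}
Let $Q$ be any conic of $\CL$. The subarrangement formed by $Q$ and all $d$ lines also satisfies \eqref{eq:main}, so Proposition \ref{prop:one} applies to it. It already has $\lfloor\frac32(d-1)\rfloor$ ordinary points, so \emph{these are all the ordinary points of $\CL$}.

In particular, a conic tangent to all the lines contains no ordinary point of $\CL$, and hence is bitangent to every other conic. By Lemma \ref{lem:bit} there is at most one such conic. For $d\leq2$ every conic is of this kind, so $d=3$.

\medskip
{\bf Case 1: the lines form a triangle.} Each conic is inscribed or circumscribed. We have just seen that at most one is inscribed, and two circumscribed conics would create quadruple points. So there is one of each kind, and they are bitangent. We may assume that the triangle is $xyz=0$ and the inscribed conic is $g=0$. The other conic then has an equation $g-\ell^2=0$, where $\ell=0$ joins the two points of contact. It passes through the vertices, so $\ell=\pm x\pm y\pm z$. If the signs are not all equal, then $g-\ell^2$ is $-4xy$, $-4yz$, or $-4zx$, which is reducible. Hence $g-\ell^2=g-e^2=-4h$, and we get $\CL_{4a}$.

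\medskip
{\bf Case 2: the lines are concurrent.} Each conic forms a copy of $\CL_{3c}$ with the lines. The ordinary points of $\CL$ are therefore the common point of the lines and two further points $p,p'$ on one of them. Every conic passes through $p,p'$ and touches the other two lines. Since $p$ has multiplicity at most $3$, we have $k=2$. The two conics cross transversally only at $p$ and $p'$, so they are tangent at a third point.

We may assume that the lines are $xy(x-y)=0$ and that the conics are $z^2+xy=0$ and $v^2+xy=0$, where $x,y,v$ are independent linear forms. On the line $x=y$ write $v=az+bx$, with $a\neq0$. The forms $z^2+x^2$ and $(az+bx)^2+x^2$ are proportional, so $b=0$ and $a=\pm1$. Thus, up to sign, $v=z+c(x-y)$ with $c\neq0$. The equations of the conics differ by
$$v^2-z^2=c(x-y)\big(2z+c(x-y)\big).$$
The factor $x-y$ accounts for $p$ and $p'$, so the last factor defines a tangent to $z^2+xy=0$. This means that $c^2(x-y)^2+4xy$ is a square, that is, $c=\pm1$. Exchanging $x$ and $y$ if necessary, we get $\CL_{4b}$.
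\end{proof}

We can now state the classification.

\begin{thm}
\label{thm:main}
Let $\CL\subset\PP^2_{\C}$ consist of $d\geq1$ lines and $k\geq1$ smooth conics, and suppose that its only singularities are $n_2$ nodes, $t$ tacnodes, and $n_3$ ordinary triple points. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\CL$ is free.
\item[(ii)] $2(n_2+n_3)\leq 3(d-1)$.
\item[(iii)] $\CL$ is projectively equivalent to one of the seven arrangements below.
\end{enumerate}
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{0.42\textwidth} c c c}
\hline
 & description & $(d,k)$ & $(n_2,t,n_3)$ & exponents\\
\hline
$\CL_1$ & a conic and one tangent & $(1,1)$ & $(0,1,0)$ & $(1,1)$\\
$\CL_2$ & a conic and two tangents & $(2,1)$ & $(1,2,0)$ & $(1,2)$\\
$\CL_{3a}$ & a triangle and an inscribed conic & $(3,1)$ & $(3,3,0)$ & $(2,2)$\\
$\CL_{3b}$ & a triangle and a circumscribed conic & $(3,1)$ & $(0,0,3)$ & $(2,2)$\\
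$\CL_{3c}$ & three concurrent lines and a conic touching two of them & $(3,1)$ & $(2,2,1)$ & $(2,2)$\\
$\CL_{4a}$ & a triangle and two bitangent conics, one inscribed and one circumscribed & $(3,2)$ & $(0,5,3)$ & $(3,3)$\\
$\CL_{4b}$ & three concurrent lines and two conics which touch two of the lines, cross twice on the third, and touch each other & $(3,2)$ & $(0,5,3)$ & $(3,3)$\\
\hline
\end{tabular}
\end{center}
\smallskip
In particular, $(n_2,t,n_3)$ determines a free arrangement up to projective equivalence, except for the value $(0,5,3)$, which is taken by exactly two classes.
\end{thm}
\begin{proof}
Proposition \ref{prop:ineq} shows that (i) implies (ii). Propositions \ref{prop:one} and \ref{prop:many} show that (ii) implies (iii). Examples \ref{ex:q}--\ref{ex:4b} show that (iii) implies (i), and they give the exponents. Finally, $\CL_{4a}$ and $\CL_{4b}$ are not equivalent, since the lines are concurrent in only one of them.
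\end{proof}

As in \cite{DP}, the \textbf{weak combinatorics} of an arrangement is the list $(m;n_2,t,n_3)$.

\begin{cor}[Numerical Terao's Conjecture]
\label{cor:NTC}
If two conic-line arrangements with nodes, tacnodes, and ordinary triple points share their weak combinatorics and one of them is free, then so is the other.
\end{cor}
\begin{proof}
By \eqref{eq:bezout}, the weak combinatorics determines $d$, and hence $k$. It therefore decides whether condition (ii) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{rk}
The bound $d\leq3$ depends on the presence of a conic. The nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ have $12$ triple points and no nodes, so they satisfy \eqref{eq:main} with equality.
\end{rk}

\end{document}
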